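\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Gp}{\mathcal{G}_\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\CG}{C_\Gamma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Short proofs for random graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Charney and Farber on graph products over Erd\H{o}s--R\'enyi random graphs. The thresholds for hyperbolicity and weak relative hyperbolicity are obtained from an action on a tree and a family of independent trials, without buildings or a second moment computation. We also show, by a single union bound and Laurence's generating set, that a random right-angled Artin group has finite outer automorphism group, with probability tending to one, for every constant edge probability $0<p<1$.
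\end{abstract}

\maketitle

\section{Introduction}

One way to understand a large class of objects is to choose a member at random and ask what it is likely to look like. For graphs this approach goes back to Erd\H{o}s and R\'enyi \cite{ER}. For groups, the best known model is that of Gromov \cite{Gr}, in which the relators are long random words.

A different model lets a random graph decide which generators commute. Costa and Farber \cite{CoF} studied the resulting right-angled Artin groups. Charney and Farber \cite{ChF} passed to general graph products and proved two main results. They located the thresholds for hyperbolicity, and they showed that a random right-angled Artin group has finite outer automorphism group when the edge probability is a constant between $1-1/\sqrt2$ and $1$.

Their proof of the first result uses Meier's criterion for hyperbolicity \cite{Mei}, which comes from a CAT($-1$) metric on a building, and a relative Milnor--\v{S}varc lemma \cite{CC}. It then finds an induced $4$-cycle by a second moment computation, with six cases for the overlap of two cycles. Behrstock, Hagen and Sisto \cite{BHS} build on this computation, and Banerjee and Yogeshwaran \cite{BY} determine the limiting probability of an induced $4$-cycle at the thresholds.

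The second result is proved in \cite{ChF} by summing over all the ways in which the star of a vertex could separate the graph. Day \cite{Day} refined this count and found the sharp range of edge probabilities.

The purpose of this paper is to prove both results more simply. There are three steps.
\begin{itemize}
\item Below the lower threshold the graph is a forest. The group then acts on a tree, and Meier's criterion is not needed.
\item Between the thresholds, we choose a matching in each half of the graph before looking at the edges between the halves. Each pair of matching edges then has an independent chance to span an induced $4$-cycle. When the graph is dense we use non-edges in the same way. No overlaps have to be counted.
\item One condition on triples of vertices excludes both transvections and separating stars, and it holds by a union bound.
\end{itemize}
Apart from the basic properties of hyperbolic spaces and free products, the hyperbolicity theorems use only the Bass--Serre tree of an amalgam. For automorphisms we start, as \cite{ChF} and \cite{Day} do, from the known generating sets.

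The tools themselves are not new. The Cayley graph of \S\ref{trees} is studied by Genevois \cite[\S8.3]{Gen}, who characterizes its hyperbolicity, and Proposition \ref{square} is the usual flat square argument, also found there. For finite vertex groups, Proposition \ref{forest} is an easy case of a theorem of Lohrey and S\'enizergues \cite{LS}. Revealing a random graph in two rounds is standard, and van der Poel \cite{vdP} uses matchings and independent cross edges in studying dense graphs with no induced $4$-cycle. The condition on triples is one of the classical extension axioms \cite{Fag}. Our contribution is the short route through these tools to the theorems of \cite{ChF}.

\section{Hyperbolicity thresholds for random graph products}

Let $\G$ be a finite simplicial graph with a non-trivial group $G_v$ at each vertex $v$. The \emph{graph product} $\Gp$ is obtained from the free product of the $G_v$ by making $G_v$ commute with $G_w$ for every edge $vw$. Taking every $G_v$ to be $\Z/2\Z$ gives a right-angled Coxeter group, and taking every $G_v$ to be $\Z$ gives the right-angled Artin group $\AG$.

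We write $\G\in G(n,p)$ for the random graph on $\{1,\dots,n\}$ in which each pair is an edge with probability $p=p(n)$, independently of the other pairs. A statement holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[Charney--Farber]\label{finite}
Let $G_1,G_2,\dots$ be non-trivial finite groups, and let $\Gp$ be the graph product of $G_1,\dots,G_n$ over $\G\in G(n,p)$. Then a.a.s.\ $\Gp$ is
\begin{enumerate}
\item finite, if $(1-p)n^2\to0$;
\item hyperbolic, if $pn\to0$;
\item not hyperbolic, if $pn\to\infty$ and $(1-p)n^2\to\infty$.
\end{enumerate}
\end{theorem}

Now allow the vertex groups to be finitely generated. Take the Cayley graph of $\Gp$ for a finite generating set. For each coset $gG_v$, add a cone point joined to every element of the coset by an edge of length $1/2$. The group is \emph{weakly hyperbolic relative to $\{G_v\}$} if this coned-off graph is hyperbolic. The choice of finite generating set does not matter \cite{Far}.

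\begin{theorem}[Charney--Farber]\label{relative}
Let $G_1,G_2,\dots$ be non-trivial finitely generated groups, and let $\Gp$ be the graph product of $G_1,\dots,G_n$ over $\G\in G(n,p)$. Then a.a.s.\ $\Gp$ is
\begin{enumerate}
\item isomorphic to $G_1\times\dots\times G_n$, if $(1-p)n^2\to0$;
\item weakly hyperbolic relative to $\{G_i\}_{i\le n}$, if $pn\to0$;
\item not weakly hyperbolic relative to $\{G_i\}_{i\le n}$, if $pn\to\infty$ and $(1-p)n^2\to\infty$.
\end{enumerate}
\end{theorem}

We prove the two theorems together in \S\ref{proofs}.

\section{Graph products and trees}\label{trees}

Let $S=\bigcup_v (G_v\setminus\{1\})$. Write $\CG$ for the Cayley graph of $\Gp$ with respect to $S$, and $|g|$ for the word length. If the vertex groups are finite, so is $S$, and $\Gp$ is hyperbolic exactly when $\CG$ is.

In general, build the coned-off graph from a finite generating set contained in $S$. It induces the same metric on $\Gp$ as $\CG$ does, since in both graphs a step of length one between group elements is multiplication by an element of $S$. The two graphs are therefore quasi-isometric. Hyperbolicity of geodesic spaces is a quasi-isometry invariant \cite[III.H.1.9]{BH}, so $\Gp$ is weakly hyperbolic relative to $\{G_v\}$ exactly when $\CG$ is hyperbolic. Thus both theorems are statements about $\CG$.

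We recall the Bass--Serre tree \cite[I.4.4, Theorem 9]{Serre}. Suppose that groups are assigned to the vertices and edges of a tree $D$, with each edge group embedded in the groups at its two ends. Then their amalgam acts on a tree $T\supset D$, in such a way that $D$ contains exactly one vertex or edge from each orbit, and the stabilizer of each vertex of $D$ is the group assigned to it.

\begin{proposition}\label{forest}
If $\G$ is a forest, then $\CG$ is quasi-isometric to a tree, and hence hyperbolic.
\end{proposition}

\begin{proof}
Form a finite tree $D$ by subdividing each edge of $\G$ and joining a new vertex $o$ to one vertex in each component. Assign $G_v\times G_w$ to the midpoint of $vw$, assign $G_v$ to $v$ and to the half-edges at $v$, and assign the trivial group to $o$ and its edges. The amalgam has the defining presentation of $\Gp$. Let $T$ be its Bass--Serre tree, and let $R$ be the diameter of $D$.

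Each $s\in S$ fixes a vertex of $D$, so $d(o,so)\le 2R$. Hence $d(o,go)\le 2R|g|$ for all $g$. Conversely, let $\ell=d(o,go)$. Choose $g_i$ so that $g_iD$ contains the $i$-th edge of the geodesic from $o$ to $go$, and put $g_0=1$ and $g_{\ell+1}=g$. Then $g_iD$ and $g_{i+1}D$ share a vertex. Since $D$ meets each orbit once, $g_i^{-1}g_{i+1}$ fixes a vertex of $D$, and so has length at most $2$. Hence $|g|\le 2(\ell+1)$. Every point of $T$ is within $R$ of the orbit of $o$, so $g\mapsto go$ is a quasi-isometry.
\end{proof}

Following \cite{ChF}, we call an induced $4$-cycle an \emph{empty square}.

\begin{proposition}\label{square}
If $\G$ has an empty square, then $\CG$ is not hyperbolic.
\end{proposition}

\begin{proof}
Let the diagonals be $\{u,u'\}$ and $\{w,w'\}$. Let $x$ be the product of a non-trivial element of $G_u$ and one of $G_{u'}$, and form $y$ in the same way from $G_w$ and $G_{w'}$. Then $x$ and $y$ commute.

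Killing the other vertex groups defines a homomorphism $\Gp\to G_u*G_{u'}$, which takes $x^iy^j$ to a reduced word of length $2|i|$. So any word in $S$ representing $x^iy^j$ has at least $2|i|$ letters from $G_u\cup G_{u'}$. Likewise it has at least $2|j|$ letters from $G_w\cup G_{w'}$. Therefore $|x^iy^j|=2|i|+2|j|$.

The points $1,x^k,x^ky^k,y^k$ thus form a quadrilateral with sides $2k$ and diagonals $4k$. As $k$ is arbitrary, Gromov's four-point condition \cite[III.H.1.20--22]{BH} fails for every constant.
\end{proof}

\section{Proofs of Theorems \ref{finite} and \ref{relative}}\label{proofs}

It remains to prove the following statement about graphs.

\begin{theorem}\label{graph}
A.a.s.\ the graph $\G\in G(n,p)$
\begin{enumerate}
\item is complete, if $(1-p)n^2\to0$;
\item is a forest, if $pn\to0$;
\item has an empty square, if $pn\to\infty$ and $(1-p)n^2\to\infty$.
\end{enumerate}
\end{theorem}

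Put $m=\lfloor n/2\rfloor$ and fix disjoint sets $A$ and $B$ of $m$ vertices. Edges or non-edges are called \emph{disjoint} if no two share a vertex.

\begin{lemma}\label{trials}
Condition on the graphs induced on $A$ and on $B$. The probability that $\G$ has no empty square is then at most
\begin{enumerate}
\item[(a)] $\bigl(1-p^2(1-p)^2\bigr)^{k^2}$, if each of $A$ and $B$ contains $k$ disjoint edges;
\item[(b)] $(1-p^4)^{k^2}$, if each of $A$ and $B$ contains $k$ disjoint non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix such pairs $a_ia_i'$ in $A$ and $b_jb_j'$ in $B$, for $1\le i,j\le k$. The conditioning does not affect the pairs between $A$ and $B$. For each $(i,j)$ consider the four pairs
\[
a_ib_j,\qquad a_i'b_j',\qquad a_ib_j',\qquad a_i'b_j .
\]
In case (a) we get an empty square if the first two are edges and the last two are not. In case (b) we get one if all four are edges. No pair is used for two different $(i,j)$, so these $k^2$ trials are independent.
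\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
The probability that some edge is missing is at most $(1-p)n^2$, and the probability that there is a cycle is at most $\sum_{\ell\ge3}(pn)^\ell$. This gives (1) and (2). For (3) we may treat separately those $n$ with $p\le1/2$ and those with $p>1/2$.

Suppose $p\le1/2$. If $A$ does not contain $k=\lceil m/4\rceil$ disjoint edges, then a maximal family of disjoint edges in $A$ misses more than $m/2$ of its vertices, and these span no edge. A union bound over the subsets of $A$ shows that this has probability at most
\[
2^m e^{-pm(m-2)/8},
\]
which tends to $0$ because $pm\to\infty$. The same holds for $B$. So Lemma \ref{trials}(a) applies a.a.s., and its bound is at most $e^{-p^2m^2/64}\to0$.

Suppose $p>1/2$, and fix $k$. Choose $k$ disjoint blocks of $s=\lfloor m/k\rfloor$ vertices in each of $A$ and $B$. A given block contains no non-edge with probability
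\[
p^{\binom s2}\le e^{-(1-p)\binom s2},
\]
which tends to $0$ because $(1-p)n^2\to\infty$. So a.a.s.\ all $2k$ blocks contain a non-edge. By Lemma \ref{trials}(b), the probability of having no empty square is at most $(15/16)^{k^2}+o(1)$. Since $k$ is arbitrary, it tends to $0$.
\end{proof}

A graph product over a complete graph is the direct product of its vertex groups, so Theorem \ref{graph}(1) gives part (1) of Theorems \ref{finite} and \ref{relative}. Parts (2) and (3) follow from the corresponding parts of Theorem \ref{graph} and Propositions \ref{forest} and \ref{square}. \qed

\section{Outer automorphisms of random right-angled Artin groups}

We turn to the second main result of \cite{ChF}. There it is proved for constant $p$ with $1-1/\sqrt2<p<1$. Our argument needs no such restriction.

\begin{theorem}\label{out}
Let $\G\in G(n,p)$, where $0<p<1$ is constant or, more generally,
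\begin{equation}\label{range}
p^2(1-p)\,n-3\log n\to\infty .
\end{equation}
Then $\Out(\AG)$ is finite a.a.s.
\end{theorem}

The conclusion is known in a wider range: by Day's theorem \cite{Day}, it is enough that $n\min(p,1-p)-\log n-\log\log n\to\infty$. We do not reprove that refinement.

\section{Proof of Theorem \ref{out}}

Let $\lk(w)$ be the set of neighbors of a vertex $w$, and let $\st(w)=\lk(w)\cup\{w\}$. Laurence \cite{Lau}, completing work of Servatius \cite{Ser}, proved that $\Aut(\AG)$ is generated by the inner automorphisms together with the following.
\begin{itemize}
\item \emph{Symmetries} of $\G$, and \emph{inversions} $v\mapsto v^{-1}$ of single generators.
\item \emph{Transvections} $u\mapsto uw$, where $u\ne w$ and $\lk(u)\subseteq\st(w)$.
\item \emph{Partial conjugations}, which conjugate one component of $\G\setminus\st(w)$ by $w$ and fix the other generators.
\end{itemize}

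Let $n\ge3$, and consider the following property of $\G$.
\begin{quote}
(E) For any three distinct vertices $u,v,w$, some common neighbor of $u$ and $v$ lies outside $\st(w)$.
\end{quote}
Given $u,v,w$, each of the other $n-3$ vertices is such a neighbor with probability $p^2(1-p)$, independently. So (E) fails with probability at most
\[
n^3\bigl(1-p^2(1-p)\bigr)^{n-3},
\]
which tends to $0$ by \eqref{range}.

Assume (E). For $u\ne w$, taking any third vertex as $v$ shows that $\lk(u)\not\subseteq\st(w)$. So there are no transvections. Also, any two vertices of $\G\setminus\st(w)$ have a common neighbor in $\G\setminus\st(w)$. This graph is therefore connected, and every partial conjugation is inner. Hence $\Out(\AG)$ is generated by symmetries and inversions, and has order at most $2^nn!$. \qed

\medskip

As in \cite{ChF}, the result extends to all cyclic vertex groups.

\begin{theorem}
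Let $G_1,G_2,\dots$ be non-trivial cyclic groups, and let $\Gp$ be the graph product of $G_1,\dots,G_n$ over $\G\in G(n,p)$. If \eqref{range} holds, then $\Out(\Gp)$ is finite a.a.s.
\end{theorem}

\begin{proof}
We may assume (E). Replace each vertex carrying a finite group by a complete graph on the primary factors of that group, and join vertices lying over adjacent vertices of $\G$. This gives a graph $\G'$ with the same graph product, whose vertex groups are cyclic of infinite or prime power order. Identify each vertex of $\G'$ with a generator of its group.

By Corredor and Gutierrez \cite{CG}, the automorphism group of such a graph product is generated by the symmetries of $\G'$ that preserve orders, the automorphisms of single vertex groups, the partial conjugations, and those maps $u\mapsto uw^j$, with $u\neq w$ and $\lk(u)\subseteq\st(w)$, that define automorphisms.

Stars in $\G'$ are preimages of stars in $\G$. Their complements are therefore connected, and partial conjugations are inner. By (E), $\lk(u)\subseteq\st(w)$ forces $u$ and $w$ to lie over the same vertex of $\G$. They then commute and have coprime finite orders, so $uw^j$ has the same order as $u$ only if $w^j=1$. The remaining automorphisms in the list permute the finitely many generators of the vertex groups, and so generate a finite group.
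\end{proof}

\end{document}
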